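\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-2}

\begin{document}

\title{Measuring the momentum distribution of an interacting Bose-Einstein condensate by a mean-field echo in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical lattice pulses can measure the momentum width of a Bose-Einstein condensate in one shot, but the mean-field interaction distorts the signal. We show that this distortion can be cancelled without knowing the atom number, the scattering length or the shape of the cloud. Two copies of the condensate are displaced by a distance $D$ and then held at rest in two Bloch bands, where their mean-field phase difference runs backwards. For one ratio of hold time to flight time it vanishes at every point, to all orders in the interaction. The output population then gives the initial coherence function at $D$, which is the Fourier transform of the momentum distribution. We prove this for every smooth, rapidly decaying initial state of the three-dimensional Gross-Pitaevskii equation, with finite pulses and an error that vanishes with the ratio of lattice period to cloud size. No finite two-arm sequence of free flights has this property, but $M$ Bragg mirrors approach it with an error of order $M^{-2}$. For a Thomas-Fermi condensate left in its harmonic trap, the envelope equations give the same cancellation with only four standing-wave pulses.
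\end{abstract}
\maketitle

\section{INTRODUCTION}\label{sec:intro}

Decompression and matter-wave lensing now produce Bose-Einstein condensates (BECs) with kinetic temperatures of tens to hundreds of picokelvin~\cite{Aveline,Deppner}. Such narrow momentum distributions are hard to measure. Time-of-flight imaging needs very long expansions, during which interaction energy turns into kinetic energy. Bragg spectra are shifted and broadened by the mean field~\cite{Stenger}.

An alternative is an open interferometer, which overlaps two displaced copies of the cloud and so measures its coherence function~\cite{Hagley,Carey,Derr}. Zhou \emph{et al.} proposed a single-shot thermometer of this kind with two standing-wave pulses~\cite{Zhou}. Liang \emph{et al.} applied it to a trapped BEC~\cite{Liang}. They found that interactions speed up the fringe, and described the data by a Gross-Pitaevskii (GP) simulation with a fitted interaction strength. Other work limits the problem by letting the cloud expand first~\cite{Hugbart,Hough}, or assumes that the interaction can be switched off~\cite{Weitenberg}.

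Several ways of cancelling mean-field phases are known. Goldstein \emph{et al.} balanced self- and cross-phase modulation of two condensate components by shaping their transverse modes~\cite{Goldstein}. A harmonic potential can offset the mean field of a parabolic cloud, both in a small closed Michelson interferometer~\cite{Olshanii} and in Bloch oscillations~\cite{Gustavsson}. Closed interferometers also benefit from a second reflection~\cite{Garcia} and from equal arm populations~\cite{Jamison}. These methods either need a particular density profile or compare atoms that started at the same point. A measurement of the momentum distribution must compare different points of an unknown cloud. To our knowledge, no pulse sequence has been shown to remove the mean field in that case.

Here we give such a sequence, which we call a mean-field echo. Its timing depends only on the lattice. The cancellation is local and holds when the mean-field phases are not small. It therefore extends the method of Refs.~\cite{Zhou,Liang} from a width obtained with a model of the cloud to the whole momentum distribution of an arbitrary condensate.

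In Sec.~\ref{sec:bias} we set up the model and calculate the bias of the double-pulse method. In Sec.~\ref{sec:echo} we derive the echo and state its error bound. Section~\ref{sec:fixed} treats sequences that use only a fixed standing wave. We discuss the scope of the results in Sec.~\ref{sec:discussion} and conclude in Sec.~\ref{sec:conclusion}. The appendices prove the error bound and construct the pulses.

\section{MEAN-FIELD BIAS OF DOUBLE-PULSE THERMOMETRY}\label{sec:bias}

We describe $N$ atoms by the three-dimensional GP equation
\begin{equation}\label{GP}
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+\hbar\Omega\cos(\theta-\phi)+g|\Psi|^2\Big]\Psi .
\end{equation}
Here $\theta=2k_0x$, $g=4\pi\hbar^2Na_s/m$, $\int|\Psi|^2d^3r=1$, and $V$ is the trap. The lattice amplitude $\Omega(t)$ and phase $\phi(t)$ are the controls. We write $v=2\hbar k_0/m$ and $\omega_r=\hbar k_0^2/2m$, and omit transverse coordinates in the arguments of functions.

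Let $\psi_0$ be the initial wave function, $n=|\psi_0|^2$ its density and $\rho(k)$ its distribution of wave numbers along $x$. We want to measure
\begin{equation}\label{G}
G(D)=\int\psi_0^*(x)\psi_0(x+D)\,d^3r=\int\rho(k)e^{ikD}dk .
\end{equation}

A cloud of size $R$ has two dimensionless parameters,
\begin{equation}\label{parameters}
\eta=\frac{1}{2k_0R},\qquad \epsilon=\frac{g}{\hbar vR^2}.
\end{equation}
The second sets the mean-field phase acquired while an atom crosses the cloud. We take $\eta\ll1$, but do not assume that $\epsilon$ is small.

With the lattice off, we write $\Psi=\sum_jA_je^{ij\theta-4ij^2\omega_rt}$. To leading order in $\eta$ the envelopes obey the standard equations~\cite{Olshanii,Jamison}
\begin{equation}\label{envelope}
i\hbar(\partial_t+jv\partial_x)A_j=\Big[V+g|A_j|^2+2g\sum_{l\ne j}|A_l|^2\Big]A_j .
\end{equation}
They are justified in Appendix~\ref{app:bound}. The factor 2 comes from exchange between different diffraction orders.

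In the ideal double-pulse scheme~\cite{Zhou,Liang}, the first pulse prepares $A_0=\psi_0/\sqrt2$ and $A_{\pm1}=\psi_0/2$. After a delay $\tau_2$, the second pulse leaves the amplitude $A_0/\sqrt2+e^{-i\sigma}(A_1+A_{-1})/2$ in the zeroth order, where $\sigma=4\omega_r\tau_2$. By Eq.~(\ref{envelope}), the resting atoms initially feel the potential $V+3gn/2$ and the moving atoms feel $V+7gn/4$. The excess $gn/4$ speeds up the fringe, as observed in Ref.~\cite{Liang}.

At a bright fringe, $e^{-i\sigma}=1$, the population outside the zeroth order is
\begin{equation*}
1-P_0=\Big\|\frac{A_0}{\sqrt2}-\frac{A_1+A_{-1}}{2}\Big\|_2^2+\frac12\|A_1-A_{-1}\|_2^2 .
\end{equation*}
To first order in $\tau_2$, the two functions inside the norms are $i\tau_2gn\psi_0/8\hbar$ and $-v\tau_2\partial_x\psi_0$. Hence, for smooth $\psi_0$,
\begin{equation}\label{bias}
\frac{2(1-P_0)}{v^2\tau_2^2}=\langle k^2\rangle+\frac{g^2\langle n^2\rangle}{32\hbar^2v^2}+O(\tau_2),
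\end{equation}
where $\langle n^2\rangle=\int n^3d^3r$. The bias does not shrink with the delay. Adjusting the fringe phase only replaces $\langle n^2\rangle$ by the variance of $n$.

At a dark fringe, the operating point of Ref.~\cite{Liang}, the same calculation gives $P_0=g^2\langle n^2\rangle\tau_2^2/64\hbar^2+O(\tau_2^3)$. Without interactions that signal is of order $\tau_2^4$. At short delays it therefore measures the mean field instead of the momentum width.

\section{MEAN-FIELD ECHO IN A 1-D OPTICAL LATTICE}\label{sec:echo}

We need two states that remain distinct without moving relative to each other. A stationary lattice of depth $w=\Omega/8\omega_r$ provides them. In units of $mv^2$, its Hamiltonian at zero quasimomentum is
\begin{equation}\label{cell}
h_w=-\tfrac12\partial_\theta^2+w\cos\theta .
\end{equation}
Let $u_0$ and $u_1$ be its lowest even and lowest odd $2\pi$-periodic eigenfunctions, with eigenvalues $E_0$ and $E_1$. Both have zero group velocity. We take them real, with $\overline{u_j^2}=1$, where the bar is the average over one period. Define
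\begin{equation}\label{gamma}
I_{jl}=\overline{u_j^2u_l^2},\qquad \gamma=2I_{01}-\tfrac12(I_{00}+I_{11}).
\end{equation}
As $w\to0$, $u_0\to1$ and $u_1\to\sqrt2\sin\theta$. Thus $I_{00},I_{01}\to1$, $I_{11}\to3/2$ and $\gamma\to3/4$.

We fix any $w>0$ for which $\gamma>0$ and $2E_1-E_0$ is not an eigenvalue of $h_w$. All sufficiently small depths qualify (Appendix~\ref{app:bound}). The sequence has four steps. Each begins with a short lattice operation, specified up to an overall phase by its action on functions of $\theta$.
\begin{enumerate}
\item Split, $1\mapsto(e^{i\theta}+e^{-i\theta})/\sqrt2$, and let the arms fly for a time $T$ with the lattice off. They separate by $D=2vT$.
\item Load, $e^{i\theta}\mapsto u_0$ and $e^{-i\theta}\mapsto u_1$, and hold at depth $w$ for a time $T_h/2$.
\item Swap, $u_0\leftrightarrow u_1$, and hold for another $T_h/2$.
\item Recombine, with an adjustable phase $\vartheta$:
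\begin{align*}
u_1&\mapsto(1+\sqrt2\sin\theta)/\sqrt2,\\
u_0&\mapsto e^{i\vartheta}(1-\sqrt2\sin\theta)/\sqrt2 .
\end{align*}
\end{enumerate}
The signal $P_0$ is the final fraction of atoms with $|k_x|<k_0$.

During the flight, Eq.~(\ref{envelope}) translates each density rigidly, so it can be integrated exactly along its characteristics. Put $\psi_\pm=\psi_0(x\mp D/2)$ and $n_\pm=|\psi_\pm|^2$. The final envelopes are $A_{\pm1}=\psi_\pm e^{-i\varphi_\pm}/\sqrt2$, with
\begin{align}\label{flight}
\hbar\varphi_\pm={}&\frac{gT}{2}n_\pm+\frac{g}{2v}\int_{-D/2}^{D/2}n(x+s)\,ds\nonumber\\
&+\int_0^TV(x\mp vt)\,dt .
\end{align}
The second term is the cross-phase modulation. It is the same for both arms, because they have passed through the same segment of the cloud in opposite directions. The mean-field part of $\hbar(\varphi_+-\varphi_-)$ is therefore $gT(n_+-n_-)/2$.

During the hold, the envelopes $B_0$ and $B_1$ of the two Bloch states obey (Appendix~\ref{app:bound})
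\begin{equation}\label{hold}
i\hbar\partial_tB_j=\big[V+gI_{jj}|B_j|^2+2gI_{01}|B_{1-j}|^2\big]B_j .
\end{equation}
The densities stay equal to $n_\pm/2$. Each arm spends half of the hold in each band, so the band energies give a common phase. The remaining phases are
\begin{equation}\label{holdphase}
\hbar\varphi_\pm^{\rm hold}=T_h\Big[V+\frac g4(I_{00}+I_{11})n_\pm+gI_{01}n_\mp\Big].
\end{equation}
Their difference is $-g\gamma T_h(n_+-n_-)/2$. It has the same spatial form as in the flight, with the opposite sign. The reason is that each arm now feels the other more strongly than it feels itself.

Let the trap be switched off at the first pulse. The total phase difference and the signal are then
\begin{align}
\chi(\mathbf r)&=\frac{g}{2\hbar}(T-\gamma T_h)(n_+-n_-),\label{chi}\\
P_0&=\frac12+\frac12{\rm Re}\Big[e^{i\vartheta}\!\int\psi_+^*\psi_-e^{i\chi}d^3r\Big].\label{signal}
\end{align}
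The echo condition is
\begin{equation}\label{echo}
T_h=T/\gamma ,
\end{equation}
which tends to $T_h=4T/3$ for a shallow lattice. It makes $\chi$ vanish at every point, for every $\psi_0$ and every $g$. The integral in Eq.~(\ref{signal}) is then $G(D)$.

We now state the result for the full equation~(\ref{GP}). Each lattice operation consists of a bounded number of segments, in each of which the lattice has a constant velocity and a monotone depth. The velocities and depths are bounded independently of $\eta$, in units of $v$ and $8\omega_r$. Let $\tau$ be the total duration of the operations in units of $R/v$. Let $\delta$ be their largest error in the maps listed above, for a single free atom at zero quasimomentum, in the norm of $H^1(0,2\pi)$.

\emph{Fix $\epsilon$, $D/R$ and $w$, and let $\psi_0$ be any fixed normalized Schwartz function of $\mathbf r/R$. Take $V=0$ and $T_h=T/\gamma$. There is a constant $C$, independent of $\eta$, $\delta$, $\tau$ and $\vartheta$, such that}
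\begin{equation}\label{main}
\Big|P_0-\frac{1+{\rm Re}[e^{i\vartheta}G(D)]}{2}\Big|\le C(\eta+\delta+\tau)
\end{equation}
\emph{whenever the right-hand side is at most 1. Square Bragg pulses and linear ramps achieve $\delta+\tau=O(\sqrt\eta)$.}

The two statements are proved in Appendices~\ref{app:bound} and~\ref{app:pulses}. The phase of each arm stays of order $\epsilon$ as $\eta\to0$, so this is not a weak-interaction limit.

Scanning $D$ at $\vartheta=0$ and $\pi/2$ gives $G(D)$, and hence $\rho(k)$. For the width, one shot at $\vartheta=0$ is enough. Up to the error in Eq.~(\ref{main}), $1-P_0=\langle\sin^2(kD/2)\rangle$. Since $y^2-y^4/3\le\sin^2y\le y^2$,
\begin{equation}\label{width}
\langle k^2\rangle-\frac{D^2}{12}\langle k^4\rangle\le\frac{4(1-P_0)}{D^2}\le\langle k^2\rangle .
\end{equation}
Unlike Eq.~(\ref{bias}), this contains no interaction term. For $\rho\propto e^{-k^2/\Delta k^2}$, any $D$ gives $\Delta k=(2/D)\sqrt{-\ln(2P_0-1)}$.

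\section{SEQUENCES WITH A FIXED STANDING WAVE}\label{sec:fixed}

The echo uses control of the lattice phase. A fixed standing wave can still split, reflect and recombine the orders $\pm2\hbar k_0$~\cite{Wu,Garcia}. We now ask how much can be done with free flights between such pulses. In this section we use Eq.~(\ref{envelope}) and ideal short pulses.

We first show that free flights cannot replace the hold exactly. Consider two arms with population fractions $q_1,q_2>0$ that always occupy two different diffraction orders. Finitely many pulses change these orders without mixing the arms, and $V=0$. Let $\Delta(t)$ be the displacement of arm 1 relative to arm 2, ending at $\Delta(T_{\rm tot})=D\ne0$. Atoms starting at $x$ in arm 1 meet those starting at $x+D$ in arm 2. Integration along the characteristics gives their phase difference,
\begin{align}\label{general}
\chi(x)={}&\frac g\hbar\int_0^{T_{\rm tot}}\!\big[q_1n(x)-q_2n(x+D)\nonumber\\
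&+2q_2n(x+\Delta)-2q_1n(x+D-\Delta)\big]dt .
\end{align}
The complex fringe amplitude is proportional to $\int\psi_0^*(x)\psi_0(x+D)e^{i\chi}d^3r$.

Write $\chi=(g/\hbar)\int n(x+s)\Lambda(ds)$. Since $\Delta(t)$ is piecewise linear with nonzero slopes, the last two terms of Eq.~(\ref{general}) contribute a bounded density to the measure $\Lambda$. The first contributes a point mass at $s=0$. Hence $\Lambda\ne0$.

Suppose that the fringe were independent of $g$ for all packets $\psi_0=\sqrt n\,e^{i\alpha x^2/2}$, where $n$ is a fixed isotropic Gaussian and $\alpha$ is real. We differentiate at $g=0$ and divide out the positive transverse integral. This shows that the Fourier transform of $\sqrt{n(x)n(x+D)}\int n(x+s)\Lambda(ds)$ vanishes at every wave number $\alpha D$. Thus $\int n(x+s)\Lambda(ds)=0$ for all $x$. The Fourier transform of a Gaussian has no zeros, so $\Lambda=0$, a contradiction.

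Every such sequence therefore has a first-order mean-field error on some chirped Gaussian. Closed interferometers escape this argument, because for $D=0$ and $q_1=q_2$ the two point masses cancel.

The hold can, however, be approximated. Take $q_1=q_2=1/2$ and fly for a time $T$ as before. During a further time $T$, apply an even number $M$ of mirrors at the Carr-Purcell times~\cite{Carr} $T+(2j-1)T/2M$, $j=1,\dots,M$. The separation then sweeps uniformly over $[D-b,D+b]$, with $b=D/2M$, and ends at $D$. The cross terms of the first flight cancel, and Eq.~(\ref{general}) becomes
\begin{equation}\label{train}
\chi=\frac{gT}{\hbar}\Big[\frac1{2b}\int_{-b}^bd(x+s)\,ds-d(x)\Big],
\end{equation}
where $d(x)=n(x+D)-n(x)$. By Taylor's theorem, the bracket is at most $(b^2/6)\sup|\partial_x^2d|\le(b^2D/6)\sup|\partial_x^3n|$ in modulus. Using $|e^{i\chi}-1|\le|\chi|$ and the Cauchy-Schwarz inequality, we obtain
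\begin{equation}\label{trainbound}
\Big|P_0-\frac{1+{\rm Re}\,G(D)}2\Big|\le\frac{|g|TD^3}{48\hbar M^2}\sup|\partial_x^3n| .
\end{equation}
Two mirrors already cancel the phase wherever the density is quadratic over the interval sampled.

Finally, consider the setting of Ref.~\cite{Liang}, an equilibrium condensate that stays in its trap. In the Thomas-Fermi approximation, $gn=\mu-V$ wherever $n>0$. We split, fly for a time $T$ and recombine, with neither hold nor mirrors. Only points with $n_+>0$ and $n_->0$ contribute to the fringe. At these points Eq.~(\ref{flight}) gives
\begin{equation}\label{trap}
\hbar\chi=\frac T2W(vT)-\int_0^TW(vt)\,dt,
\end{equation}
where $W(s)=V(x+s)-V(x-s)$. Since $W(0)=0$, this is the error of the trapezoidal rule. It equals $(2v)^{-1}\int_0^{D/2}s(D/2-s)W''(s)\,ds$. With $|W''(s)|\le2s\sup|\partial_x^3V|$ we find
\begin{equation}\label{trapbound}
|\chi|\le\frac{TD^3}{96\hbar}\sup|\partial_x^3V| .
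\end{equation}

In any harmonic trap, therefore, $P_0=[1+G(D)]/2$ for every $D$ and every atom number. The splitter and the recombiner can each be the double pulse of Ref.~\cite{Wu}, so four pulses suffice. The closed-loop cancellation of Ref.~\cite{Olshanii} requires a small arm separation and a trap frequency raised by $\sqrt2$. The open geometry requires neither.

\section{ANALYSIS AND DISCUSSION}\label{sec:discussion}

The echo condition contains no property of the cloud. It applies equally to stationary, expanding, lensed or vortex-carrying condensates. It also holds shot by shot, so for a fluctuating classical field the mean signal gives the mean of $G(D)$. The only quantity to calibrate is the lattice constant $\gamma$. By Eqs.~(\ref{chi}) and~(\ref{signal}), a timing error changes $P_0$ by at most $|g(T-\gamma T_h)|\sup n/4\hbar$.

A low kinetic temperature does not by itself make the mean field negligible. Consider $10^6$ atoms of $^{87}$Rb in an isotropic 10~Hz trap, with a 780~nm lattice. The Thomas-Fermi formulas give $R\approx25~\mu$m, $\eta\approx2.4\times10^{-3}$ and $\mu R/\hbar v\approx3.8$. The effective temperature, as defined in Ref.~\cite{Liang}, is about 22~pK.

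Our results have two main limits. First, Eq.~(\ref{main}) is asymptotic, and we have not evaluated $C$. The constant depends on $\epsilon$, on the smoothness of $\psi_0$ and on the band gap next to $u_1$, which is approximately $w^2mv^2$ in a shallow lattice. The bound is not uniform as the edge of the cloud becomes sharp. The Thomas-Fermi result~(\ref{trapbound}) is therefore a statement about the envelope equations only.

Second, the GP equation omits elastic scattering into empty modes~\cite{Band}, which the echo does not undo. In flight, an atom meets the density $Nn/2$ at speed $2v$ with cross section $8\pi a_s^2$. Its collision probability is thus about $4k_0a_s$ times the phase $gnT/\hbar$. This factor is $0.17$ in the example above and decreases with a longer lattice period. We have made no experimental or numerical test of the sequences.

\section{CONCLUSION}\label{sec:conclusion}

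We have shown that holding two displaced copies of a condensate in different Bloch bands reverses the mean-field phase difference acquired while separating them. With $T_h=T/\gamma$, the populations give the initial coherence function of any smooth condensate at any fixed interaction parameter, up to an error that vanishes with $\eta$. Lattice-pulse thermometry then needs neither a fitted interaction strength nor prior dilution of the cloud. A fixed standing wave approximates the echo with a mirror train, and needs only four pulses for a Thomas-Fermi condensate in a harmonic trap.

\appendix

\section{DERIVATION OF THE ERROR BOUND}\label{app:bound}

We use a two-scale expansion with an $L^1$ Fourier norm, following Refs.~\cite{Giannoulis,Carles,Dohnal}. The argument is given in full because our lattice moves and is switched. Lengths are in units of $R$ and times in units of $R/v$. The scaled potential $V$ may be zero or a Schwartz function. All constants are independent of $\eta\le1$.

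\emph{Two-scale equation.} The function $\Psi(\mathbf r,t)=\Phi(\mathbf r,x/\eta,t)$ solves Eq.~(\ref{GP}) if $\Phi(\mathbf r,\theta,t)$ is $2\pi$-periodic in $\theta$ and $\mathcal R[\Phi]=0$, where
\begin{align}\label{residual}
\mathcal R[\Phi]={}&i\partial_t\Phi-\eta^{-1}h(t)\Phi+\partial_x\partial_\theta\Phi\nonumber\\
&+\tfrac\eta2\nabla^2\Phi-V\Phi-\epsilon|\Phi|^2\Phi .
\end{align}
In each segment, $h(t)=-\frac12\partial_\theta^2+w(t)\cos(\theta-ct/\eta-\phi_0)$ with $c$ and $\phi_0$ constant.

\emph{Norm.} Let $\hat\Phi(\mathbf K,\theta)$ be the Fourier transform in $\mathbf r$, and put $\kappa=\eta K_x$. Define
\begin{align*}
\|f\|_\kappa^2&=\overline{|f|^2+|(\partial_\theta+i\kappa)f|^2},\\
\|\Phi\|_X&=\int\|\hat\Phi(\mathbf K,\cdot)\|_\kappa\,d^3K .
\end{align*}
The sum $\sum_p[1+(p+\kappa)^2]^{-1}$ is bounded uniformly in $\kappa$. So the Fourier coefficients of $f$ satisfy $\sum_p|f_p|\le C\|f\|_\kappa$. With the Leibniz rule, this gives $\|f\tilde f\|_{\kappa+\tilde\kappa}\le C\|f\|_\kappa\|\tilde f\|_{\tilde\kappa}$. Hence
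\begin{equation}\label{algebra}
\|\Phi\tilde\Phi\|_X\le C\|\Phi\|_X\|\tilde\Phi\|_X,\quad \sup|\Phi|\le C\|\Phi\|_X .
\end{equation}
Complex conjugation preserves the norm.

\emph{Linear evolution.} Set $V=\epsilon=0$ and fix $\mathbf K$. In the frame of the lattice, the evolution is generated, up to a scalar phase, by $H(t)/\eta$ with
\begin{equation*}
H(t)=\tfrac12(-i\partial_\theta+\kappa-c)^2+w(t)\cos(\theta-\phi_0).
\end{equation*}
For a normalized solution $f$, both $\langle f,Hf\rangle$ and $\|Hf\|_2$ change by at most the total variation of $w$. The first fact bounds the propagator in $\|\cdot\|_\kappa$, and hence in $X$, uniformly in $\kappa$, $\eta$ and the duration. The second bounds the $\kappa=0$ propagator $U(t)$ in $H^2(0,2\pi)$. The number of segments is bounded, so these bounds hold for the whole sequence.

\emph{Flights and holds.} Here $h$ is constant. Take
\begin{equation*}
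\Phi_0=\sum_jA_j(\mathbf r,t)\,\xi_j(\theta)\,e^{-i\lambda_jt/\eta},\qquad h\xi_j=\lambda_j\xi_j ,
\end{equation*}
with finitely many terms. Then
\begin{equation*}
\mathcal R[\Phi_0]=\sum_EF_E(\mathbf r,\theta,t)e^{-iEt/\eta}+\tfrac\eta2\nabla^2\Phi_0,
\end{equation*}
where $E$ runs over the values $\lambda_j+\lambda_l-\lambda_q$. We require each $F_E$ to be orthogonal in $\theta$ to the kernel of $h-E$.

In a flight, $\xi_j=e^{ij\theta}$ and $\lambda_j=j^2/2$. A cubic term is resonant only if $(j+l-q)^2=j^2+l^2-q^2$, that is, $(j-q)(l-q)=0$. The orthogonality conditions are therefore exactly Eq.~(\ref{envelope}).

In a hold, $\xi_j=u_j$, and $E$ takes the values $E_0$, $E_1$, $2E_0-E_1$ and $2E_1-E_0$. The third lies below the spectrum, and the fourth is not an eigenvalue by assumption. The first two are simple eigenvalues, by Ince's theorem that Mathieu's equation with $w\ne0$ has no two independent solutions of this period~\cite{Ince}. The transport term drops out because $\overline{u_j\partial_\theta u_j}=0$. Projecting $F_{E_j}$ on $u_j$ gives Eq.~(\ref{hold}).

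The assumption on $2E_1-E_0$ holds for $0<w<1/8$. Each eigenvalue then lies within less than $1/8$ of its free value $p^2/2$. So $2E_1-E_0$ lies in $(5/8,11/8)$, which contains no eigenvalue.

The envelopes found in Sec.~\ref{sec:echo} are Schwartz functions of $\mathbf r$ with bounds independent of $\eta$. The same is true of $Y_E=(h-E)^{-1}F_E$, which is smooth in $\theta$ and $t$. Put
\begin{equation}\label{corrector}
\Phi_{\rm app}=\Phi_0+\eta\sum_EY_Ee^{-iEt/\eta}.
\end{equation}
Acting on the added sum, $i\partial_t-\eta^{-1}h$ cancels the terms $F_E$ up to $O(\eta)$. Every other new term carries a factor $\eta$. Thus $\|\mathcal R[\Phi_{\rm app}]\|_X\le C\eta$.

\emph{Operations.} During an operation we freeze the envelopes and take $\Phi_{\rm app}=\sum_jA_j(\mathbf r)U(t)\xi_j$. The first two terms of Eq.~(\ref{residual}) cancel. The others are bounded in $X$, because $U(t)\xi_j$ is bounded in $H^2$. The residual therefore integrates to at most $C\tau$.

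At the junctions between stages, $\Phi_{\rm app}$ jumps by at most $C(\eta+\delta)$ in $X$. The jumps come from the added sum in Eq.~(\ref{corrector}) and from the errors of the operations.

\emph{Stability.} By Eq.~(\ref{algebra}) and the contraction principle, $\Phi$ exists as long as its norm stays finite. Put $Z=\Phi-\Phi_{\rm app}$. While $\|Z\|_X\le1$, Duhamel's formula on a stage starting at $t_0$ gives
\begin{equation*}
\|Z(t)\|_X\le C\|Z(t_0)\|_X+C\!\int_{t_0}^t\!\big(\|\mathcal R[\Phi_{\rm app}]\|_X+\|Z\|_X\big)dt' .
\end{equation*}
Gronwall's inequality, applied to the finitely many stages, yields $\|Z\|_X\le C\zeta$ with $\zeta=\eta+\delta+\tau$. For small $\zeta$ this keeps $\|Z\|_X<1$, so the solution exists throughout.

The restriction of $\Phi$ to $\theta=x/\eta$ has an integrable Fourier transform. At fixed $\eta$, the contraction principle gives uniqueness for Eq.~(\ref{GP}) in this class, and persistence in $L^2$. The restriction is therefore the physical solution, and $\|\Psi\|_2=1$.

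\emph{Populations.} At the end of the sequence we have $\sup|\Psi-\Psi_0-\Psi_1|\le C\zeta$, where $\Psi_0=f_0$ and $\Psi_1=\sqrt2f_1\sin(x/\eta)$. Under the echo condition,
\begin{equation*}
f_{0,1}=\tfrac12e^{i\Theta(\mathbf r)}(\psi_+\pm e^{i\vartheta}\psi_-)
\end{equation*}
with a common real phase $\Theta$. Both $f_j$ are Schwartz functions, and $\|f_0\|_2^2+\|f_1\|_2^2=1$.

Let $\Pi_0$ project on $|K_x|<1/2\eta$, and let $\Pi_1=1-\Pi_0$. The Fourier transforms of the $f_j$ decay rapidly. So, up to $O(\eta)$, we have $\Pi_j\Psi_j=\Psi_j$ in $L^2$, $\langle\Psi_0,\Psi_1\rangle=0$ and $\|\Psi_j\|_2^2=\|f_j\|_2^2$. Since the $\Psi_j$ are bounded in $L^1$,
\begin{align*}
\|\Pi_j\Psi\|_2^2&\ge2{\rm Re}\langle\Psi,\Pi_j\Psi_j\rangle-\|\Psi_j\|_2^2\\
&\ge\|f_j\|_2^2-C\zeta .
\end{align*}
The two left-hand sides sum to 1, so $|P_0-\|f_0\|_2^2|\le C\zeta$. This is Eq.~(\ref{main}).

\section{CONSTRUCTION OF THE LATTICE OPERATIONS}\label{app:pulses}

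Let $e_p=e^{ip\theta}$, and let $\mathcal S$ be the span of $e_{-1}$, $e_0$ and $e_1$. All errors below are measured in $H^1$.

\emph{Bragg pulses.} Take a square pulse of small depth $w_p$ moving at $c=1/2$. In its frame, the unperturbed levels $(p-1/2)^2/2$ form degenerate pairs separated by at least 1. By degenerate perturbation theory, the invariant subspaces near the pairs $(e_0,e_1)$ and $(e_{-1},e_2)$ differ from the unperturbed ones by $O(w_p)$. The effective Hamiltonians on them are
\begin{equation*}
\tfrac18+\tfrac{w_p}2\begin{pmatrix}0&e^{i\phi_0}\\e^{-i\phi_0}&0\end{pmatrix}+O(w_p^2),\qquad \tfrac98+O(w_p^2).
\end{equation*}

A pulse of duration $\beta\eta/w_p$, with $0\le\beta\le4\pi$, thus rotates the first pair by the angle $\beta$ about an equatorial axis set by $\phi_0$. It leaves $e_{-1}$ unchanged. Both statements hold with error $O(w_p)$, apart from the free phases $e^{-ip^2t/2\eta}$. We remove these phases by rounding the duration to a multiple of $4\pi\eta$, which changes $\beta$ by $O(w_p)$. The choice $c=-1/2$ acts in the same way on $(e_{-1},e_0)$.

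Three equatorial rotations give any element of SU(2) on a pair. Two SU(2) elements on the adjacent pairs take any unit vector of $\mathcal S$ to $e_1$, and the stabilizer of $e_1$ is the SU(2) group of $(e_{-1},e_0)$. Hence nine pulses realize any element of SU(3) on $\mathcal S$, with error $O(w_p)$ and duration $O(\eta/w_p)$.

\emph{Ramps.} Raise a stationary lattice linearly from $0$ to $w$ in a time $\tau_r$, and put $z=t/\tau_r$. The ramp conserves parity. Within each parity sector the lowest eigenvalue $E_j(z)$ is simple, so its gap is bounded below along the ramp. Since $u_j$ is real and normalized, $\partial_zu_j$ is orthogonal to $u_j$. The function
\begin{equation*}
e^{-i\int E_jdt/\eta}\Big[u_j+\frac{i\eta}{\tau_r}(h-E_j)^{-1}\partial_zu_j\Big],
\end{equation*}
with the inverse taken in that sector, solves the linear equation with residual $O(\eta/\tau_r^2)$. The ramp therefore maps $1\mapsto u_0$ and $\sqrt2\sin\theta\mapsto u_1$, with known phases and error $O(\eta/\tau_r)$. The downward ramp performs the inverse map in the same sense.

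Both $1$ and $\sqrt2\sin\theta$ lie in $\mathcal S$. Each operation of Sec.~\ref{sec:echo} is thus one SU(3) element, preceded or followed by a ramp where needed. We choose that element to absorb the ramp phases. Taking $w_p=\tau_r=\sqrt\eta$ gives $\delta+\tau=O(\sqrt\eta)$.

\end{document}
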